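\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{question*}{Question}
\newtheorem*{conv*}{Convention}

\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Central sequences and Thompson's group $F$]{Factorial central sequence algebras and Thompson's group $F$}
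\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jolissaint proved in 1998 that the von Neumann algebra $L(F)$ of Thompson's group $F$ is a McDuff factor. We show that its central sequence algebra is a II$_1$ factor, that is, $L(F)$ is super McDuff. This answers Problem 21 in Kunnawalkam Elayavalli's list of problems on ultraproduct II$_1$ factors. More strongly, every separable subalgebra of an ultrapower of $L(F)$ lies in a separable subfactor with factorial relative commutant, and so every separable II$_1$ factor elementarily equivalent to $L(F)$ is super McDuff. These results hold whether or not $F$ is amenable. The main ingredient is a localization theorem: $F$ is non-amenable if and only if every conjugation invariant mean on $F$ is carried by elements supported arbitrarily close to the endpoints of the unit interval.
\end{abstract}

\maketitle

\tableofcontents

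\section*{Introduction}

Much of the structure of a separable II$_1$ factor $M$ is recorded by the sequences that asymptotically commute with it. These form the \textbf{central sequence algebra} $M'\cap M^\U$, where $M^\U$ is an ultrapower of $M$. By a theorem of McDuff \cite{McD}, this algebra is either abelian or of type II$_1$. The second case occurs exactly when $M$ tensorially absorbs the hyperfinite II$_1$ factor $\R$, and $M$ is then called \textbf{McDuff}. If the central sequence algebra is a II$_1$ \emph{factor}, then $M$ is called \textbf{super McDuff}. This property goes back to Dixmier and Lance \cite{DL} and owes its name to Goldbring and Hart \cite{GH}.

The two properties call for different kinds of argument. To see that a factor is McDuff, it is enough to exhibit two central sequences that do not commute. To see that it is super McDuff, one has to control all central sequences. Known super McDuff factors include $\R$ and the factors elementarily equivalent to it, tensor products of $\R$ with a full factor, infinite tensor products of full factors, and the infinitely generic factors; see \cite[\S 6]{AGKE}, \cite{GJKP} and, for further families, \cite{Pe}. There are also McDuff group factors that are not super McDuff \cite{DL,ZM}.

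In this article we consider Thompson's group $F$. Jolissaint proved that $F$ is inner amenable \cite{Jo1} and that $L(F)$ is McDuff \cite{Jo2}, and he studied the central sequences of the factor of the commutator subgroup $F'$ further in \cite{Jo3}. The McDuff property was later extended to many Thompson-like groups by Bashwinger and Zaremsky \cite{BZ}. By contrast, Thompson's groups $T$ and $V$ are not inner amenable \cite{HO}. The following is \cite[Problem 21]{KE}.

\begin{question*}
Is $L(F)$ super McDuff?
\end{question*}

We give a positive answer, in a form that covers the whole elementary equivalence class of $L(F)$. Following Atkinson, Goldbring and Kunnawalkam Elayavalli \cite{AGKE}, we say that $M$ has the \textbf{Brown property} if every separable subalgebra of $M^\U$ is contained in a separable subfactor $P$ for which $P'\cap M^\U$ is a factor.\footnote{By \cite{GJKP}, this is equivalent to being \emph{uniformly super McDuff}.}

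\begin{thm*}
The factor $L(F)$ is super McDuff. Moreover, it has the Brown property, and every separable II$_1$ factor elementarily equivalent to $L(F)$ is super McDuff.
\end{thm*}

The proof neither assumes nor decides the amenability of $F$. If $F$ is amenable, then $L(F)\cong\R$ and the theorem is known. The work is in the non-amenable case, where our second result locates the central sequences. For an interval $I$, let $F^I$ be the subgroup of elements of $F$ that fix $I$ pointwise.

\begin{thm*}
The group $F$ is non-amenable if and only if every conjugation invariant mean on $F$ gives mass one to $F^I$ for every compact interval $I\subseteq(0,1)$. In that case
\[
L(F')'\cap L(F)^\U=\bigcap_I L(F^I)^\U .
\]
\end{thm*}

Let us indicate where the difficulty lies. The usual way to constrain a conjugation invariant mean is to find a non-amenable subgroup whose conjugation action has amenable stabilizers, as Haagerup and Olesen do in \cite{HO}. In $F$ this does not suffice. An element can have a large number of tiny bumps spread over the whole interval, and its centralizer then contains a copy of $F$ in each gap between the bumps. We show that an invariant mean on such elements would itself force $F$ to be amenable. The endpoints of the bumps determine a dyadic partition, the partition determines an element of $F$, and this assignment is equivariant once the bumps are dense enough.

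Two earlier ideas are close to this step. Moore \cite{Mo} uses equivariant operations on finite binary trees to study F{\o}lner sets in $F$. In the theory of extensive amenability \cite{JMMS}, one studies invariant means on finite sets that charge the sets containing a given point. Here we know only that the sets meet a given interval.

\begin{conv*}
Throughout, $\U$ is an arbitrary nonprincipal ultrafilter on $\mathbb N$. We do not assume the Continuum Hypothesis.
\end{conv*}

In \S\ref{prelim} we collect what we need about II$_1$ factors, their model theory, and the group $F$. The localization of invariant means is proved in \S\ref{means}. In \S\ref{central} we apply it to central sequences and prove the first theorem (Theorem \ref{main}). The second theorem is the combination of Corollaries \ref{criterion} and \ref{description}.

\section{Preliminaries}\label{prelim}

\subsection{Central sequences}

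We write $\tau$ for the trace of a tracial von Neumann algebra $M$, and we put $\|x\|_2=\tau(x^*x)^{1/2}$. The operator norm unit ball is $(M)_1$, and $E_N$ is the trace preserving conditional expectation onto a subalgebra $N$. ``Separable'' refers to $\|\cdot\|_2$. For a countable group $\Gamma$, the canonical unitaries of $L(\Gamma)$ are denoted $u_g$, and $\widehat x(g)=\tau(xu_g^*)$ for $x\in L(\Gamma)$. An infinite group has a II$_1$ factor as its von Neumann algebra exactly when it is \textbf{icc}, meaning that all its nontrivial conjugacy classes are infinite. An ultraproduct of II$_1$ factors is a II$_1$ factor.

In a finite factor, $\tau(z)1$ lies in the $\|\cdot\|_2$-closed convex hull of the unitary conjugates of $z$. This gives:

\begin{fact}\label{dixmier}
If $B$ is a finite factor and $z\in B$, then
\[
\|z-\tau(z)\|_2\leq\sup\{\|[z,u]\|_2 : u\in B\text{ unitary}\}.
\]
\end{fact}

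The Brown property is named after the following result.

\begin{fact}[{\cite[Theorem 6.9]{Br}; see also \cite[\S 6.2]{AGKE}}]\label{brown}
$\R$ has the Brown property.
\end{fact}

An automorphism of a separable II$_1$ factor $M$ is \textbf{approximately inner} if it is a pointwise $\|\cdot\|_2$-limit of inner automorphisms. An action $\alpha$ of a group $A$ on $M$ is \textbf{centrally free} if $\alpha_g$ acts nontrivially on $M'\cap M^\U$ for every $g\neq 1$. We will use Ocneanu's classification theorem in the following form.

\begin{fact}[{\cite[Chapter 1]{Oc}; see also \cite{Ma}}]\label{ocneanu}
Let $A$ be a countable amenable group and let $M$ be a separable McDuff II$_1$ factor. Every centrally free action of $A$ on $M$ by approximately inner automorphisms is cocycle conjugate to the action $\id\otimes\sigma$ on $M\ot\R$, where $\sigma$ is an outer action of $A$ on $\R$.
\end{fact}

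\subsection{Model-theoretic preliminaries}

We use the continuous logic for tracial von Neumann algebras developed in \cite{FHS2,FHS3}. Variables range over the unit ball, and $r\dotminus s=\max(r-s,0)$. Two factors are \textbf{elementarily equivalent}, written $M\equiv N$, if every sentence has the same value in both. An inclusion is \textbf{elementary} if the same is true of sentences with parameters from the smaller algebra.

\begin{fact}[\cite{FHS2,FHS3}]\label{mt}
Let $M$ be a separable II$_1$ factor.
\begin{enumerate}
\item $M^\U$ is \textbf{countably saturated}: a countable family of conditions $\varphi(x)=0$ with parameters in $M^\U$ has a common solution in $M^\U$, provided that each finite subfamily has arbitrarily good approximate solutions.
\item Every separable $N\equiv M$ embeds elementarily into $M^\U$.
\item If $M$ is McDuff, then so is every separable $N\equiv M$.
\end{enumerate}
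\end{fact}

The next proposition is due to Atkinson, Goldbring and Kunnawalkam Elayavalli \cite[\S\S 3.2 and 6.2]{AGKE}, who build on \cite{GH} and argue by extending a type to an heir. Their article has the Continuum Hypothesis as a standing assumption, so we write out the argument to show that it is not needed here.

\begin{prop}\label{heir}
Let $M$ be a separable McDuff II$_1$ factor with the Brown property. Then every separable II$_1$ factor $N\equiv M$ is super McDuff.
\end{prop}

\begin{proof}
By Fact \ref{mt}(3), the algebra $N'\cap N^\U$ is of type II$_1$, so we need only show that its center is trivial. Suppose that $z=(z_n)_\U$ lies in the center, with $z_n\in(N)_1$ and $c:=\|z-\tau(z)\|_2>0$. For a finite set $E\subseteq(N)_1$, put $d_E(w)=\max_{e\in E}\|[w,e]\|_2$.

We claim that there are a finite set $E$ and $\delta>0$ such that, for $\U$-almost all $n$,
\begin{equation}\label{star}
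\|[z_n,w]\|_2\leq c/2\quad\text{whenever }w\in(N)_1\text{ and }d_E(w)<\delta .
\end{equation}
Suppose not. Let $E_1\subseteq E_2\subseteq\cdots$ be finite sets with dense union in $(N)_1$. Let $A_k$ be the set of $n\geq k$ for which \eqref{star} fails with $E=E_k$ and $\delta=1/k$. The sets $A_k$ decrease, belong to $\U$, and have empty intersection. For $n\in A_k\setminus A_{k+1}$ let $w_n$ witness this failure, and put $w_n=0$ for $n\notin A_1$. Then $w=(w_n)_\U$ lies in $N'\cap N^\U$ and $\|[z,w]\|_2\geq c/2$. This contradiction proves the claim.

Consider the formula
\[
\theta(x)=\sup_w\min\bigl(\delta\dotminus d_E(w),\ \|[x,w]\|_2\dotminus c/2\bigr),
\]
which has parameters from $E$. Condition \eqref{star} says that $\theta(z_n)=0$ in $N$. Using the $z_n$ as witnesses, we see that for every $r$ the sentence
\[
\sup_{y_1,\ldots,y_r}\inf_x\max\Bigl(\theta(x),\ c\dotminus\|x-\tau(x)\|_2,\ \max_{i\leq r}\|[x,y_i]\|_2\Bigr)
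\]
has value $0$ in $N$. Regard $N$ as an elementary subfactor of $M^\U$. These sentences then have value $0$ in $M^\U$ as well.

Choose a separable $P$ with $N\subseteq P\subseteq M^\U$ such that $P'\cap M^\U$ is a factor. Letting the $y_i$ run through a countable dense subset of $(P)_1$ and using countable saturation, we find $x\in P'\cap M^\U$ with $\theta(x)=0$ and $\|x-\tau(x)\|_2\geq c$. Every unitary $w\in P'\cap M^\U$ satisfies $d_E(w)=0$, and hence $\|[x,w]\|_2\leq c/2$. This contradicts Fact \ref{dixmier}.
\end{proof}

\subsection{Thompson's group $F$}

The group $F$ consists of the increasing piecewise linear homeomorphisms of $[0,1]$ that have finitely many breakpoints, all of them dyadic rationals, and whose slopes are powers of $2$. The \textbf{support} of a homeomorphism $g$ is the open set $\supp g=\{x:g(x)\neq x\}$.

A \textbf{dyadic interval} is an interval $J=[a,b]\subseteq[0,1]$ with dyadic endpoints $a<b$. We write $J^\circ=(a,b)$. The notation $I\Subset J$ means that $I$ and $J$ are dyadic intervals with $I\subseteq J^\circ$. A \textbf{standard interval} is a dyadic interval of the form $[k2^{-n},(k+1)2^{-n}]$. Two standard intervals are either nested or have disjoint interiors. A \textbf{standard partition} is a finite family of standard intervals with disjoint interiors and union $[0,1]$.

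For a group $\Gamma$ of increasing homeomorphisms of $[0,1]$ and an interval $I$, we put
\[
\Gamma_I=\{g\in\Gamma:\supp g\subseteq I\},\qquad
\Gamma^I=\{g\in\Gamma:\supp g\cap I=\emptyset\}.
\]
These two subgroups commute with each other.

\begin{fact}[\cite{CFP}]\label{F}
\
\begin{enumerate}
\item $F$ is generated by two elements. The map
\[
g\mapsto(\log_2g'(0),\log_2g'(1))
\]
is a homomorphism of $F$ onto $\mathbb Z^2$. Its kernel is $F'$, so $F'=\bigcup_{I\Subset[0,1]}F_I$.
\item Given two standard partitions with the same number of intervals, there is a unique element of $F$ that maps the intervals of the first affinely and in order onto those of the second. Every element of $F$ arises in this way.
\item For every dyadic interval $J$, there is an increasing homeomorphism $[0,1]\to J$ that matches the dyadic rationals of the two intervals and conjugates $F$ onto $F_J$.
\item For every $k$, the group $F_J$ acts transitively on increasing $k$-tuples of dyadic rationals in $J^\circ$.
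\end{enumerate}
\end{fact}

We record the observation that underlies the use of non-amenability.

\begin{lem}\label{free}
Let $K$ be a dyadic interval, and let $Z_K$ be the set of increasing homeomorphisms $g$ of $[0,1]$ with $gK\cap K=\emptyset$. Then $Z_K$ is invariant under conjugation by $F_K$, and this action is free.
\end{lem}

\begin{proof}
If $h\in F_K$ and $g\in Z_K$, then $hgh^{-1}K=hgK=gK$, so $hgh^{-1}\in Z_K$. If $h$ commutes with $g$, then $g$ preserves $\supp h$. Thus $\supp h\subseteq K\cap gK=\emptyset$, and $h=1$.
\end{proof}

\section{Invariant means}\label{means}

A \textbf{mean} on a set is a finitely additive probability measure defined on all of its subsets. Recall that a group is amenable if it has an invariant mean on some set on which it acts freely.

\subsection{Means on finite subsets of the interval}

We begin by attaching an element of $F$ to each finite set of points.

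\begin{defn}
Let $S\subseteq[0,1]$ be finite. A standard interval $D$ is \textbf{$S$-thin} if $D^\circ$ contains at most one point of $S$.\footnote{We allow one point because the points of $S$ need not be dyadic.} Let $\mathcal P(S)$ be the family of maximal $S$-thin standard intervals.
\end{defn}

All sufficiently short standard intervals are $S$-thin, and so is every standard subinterval of an $S$-thin interval. Hence $\mathcal P(S)$ is a standard partition.

For each $n\geq1$, fix a standard partition $\mathcal Q_n$ with $n$ intervals. We define $\kappa(S)\in F$ to be the element that maps the intervals of $\mathcal Q_n$ affinely and in order onto those of $\mathcal P(S)$, where $n=|\mathcal P(S)|$.

\begin{lem}\label{equivariant}
For every $h\in F$, there is a standard partition $D_1,\ldots,D_r$ such that $\kappa(hS)=h\kappa(S)$ for every finite set $S$ for which no $D_i$ is $S$-thin.
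\end{lem}

\begin{proof}
By Fact \ref{F}(2), we can choose $D_1,\ldots,D_r$ so that $h$ maps each $D_i$ affinely onto a standard interval. Suppose that no $D_i$ is $S$-thin. Then no $hD_i$ is $hS$-thin.

Every standard interval either contains some $D_i$ or is contained in one. An $S$-thin interval cannot contain a $D_i$, so it is contained in one. In the same way, every $hS$-thin interval is contained in some $hD_i$.

The map $D\mapsto hD$ is an inclusion preserving bijection from the standard subintervals of $D_i$ onto those of $hD_i$. Under this bijection, $D$ is $S$-thin if and only if $hD$ is $hS$-thin. It follows that $h$ maps the intervals of $\mathcal P(S)$ affinely and in order onto those of $\mathcal P(hS)$. In particular, the two partitions have the same number $n$ of intervals. Both $h\kappa(S)$ and $\kappa(hS)$ therefore map $\mathcal Q_n$ affinely and in order onto $\mathcal P(hS)$, and so they are equal.
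\end{proof}

\begin{prop}\label{finitesets}
Suppose that $F$ is not amenable. Let $J$ be a dyadic interval and let $X$ be an $F_J$-set with an invariant mean $m$. Let $S$ be an equivariant map from $X$ to the set of finite subsets of $J$. Then, for every $I\Subset J$,
\[
m(\{x\in X:S(x)\cap I\neq\emptyset\})=0.
\]
\end{prop}

\begin{proof}
By Fact \ref{F}(3), we may assume that $J=[0,1]$. For $I\Subset[0,1]$, put
\[
X_I=\{x\in X:S(x)\cap I\neq\emptyset\}.
\]
We have $hX_I=X_{hI}$ for $h\in F$. By Fact \ref{F}(4), the number $c=m(X_I)$ does not depend on $I$. Any two intervals $I_1,I_2\Subset[0,1]$ lie in a third interval $I_3\Subset[0,1]$. The sets $X_{I_1}$ and $X_{I_2}$ are contained in $X_{I_3}$ and have the same mass as it does. Therefore
\begin{equation}\label{allornothing}
m(X_{I_1}\mathbin{\triangle}X_{I_2})=0\qquad\text{for all }I_1,I_2\Subset[0,1].
\end{equation}

Suppose that $c>0$. Fix $I$ and put $m'(A)=c^{-1}m(A\cap X_I)$. By \eqref{allornothing}, $m'$ is an $F$-invariant mean on $X$, and $m'(X_{I_1})=1$ for every $I_1\Subset[0,1]$.

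Every standard interval $D$ contains two disjoint dyadic intervals in its interior. Hence the set of $x$ for which $D$ is $S(x)$-thin has $m'$-mass zero. Given $h\in F$, we apply this to the finitely many intervals provided by Lemma \ref{equivariant}. We find that
\[
\kappa(S(hx))=\kappa(hS(x))=h\kappa(S(x))
\]
for all $x$ outside a set of $m'$-mass zero.

Now define a mean on $F$ by $\mu(A)=m'(\{x:\kappa(S(x))\in A\})$. For $h\in F$ and $A\subseteq F$, we have
\begin{align*}
\mu(h^{-1}A)&=m'(\{x:h\kappa(S(x))\in A\})\\
&=m'(\{x:\kappa(S(hx))\in A\})=\mu(A).
\end{align*}
So $F$ is amenable, a contradiction.
\end{proof}

\subsection{Conjugation invariant means}

Let $\HH$ be the set of increasing homeomorphisms of $[0,1]$ whose support has finitely many connected components. It contains $F$ and is invariant under conjugation by $F$.

\begin{thm}\label{localization}
Suppose that $F$ is not amenable, and let $I\Subset J$. Every mean on $\HH$ that is invariant under conjugation by $F_J$ gives mass one to the set of elements that fix $I$ pointwise.
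\end{thm}

\begin{proof}
Let $m$ be such a mean. We apply Proposition \ref{finitesets} twice, first to the endpoints of the support and then to an orbit.

For $g\in\HH$, let $\partial g$ be the finite set of endpoints of the components of $\supp g$. The map $g\mapsto\partial g\cap J$ is $F_J$-equivariant. By Proposition \ref{finitesets},
\[
m(\{g:\partial g\cap I\neq\emptyset\})=0 .
\]
If $\partial g\cap I=\emptyset$, then, since $I$ is connected, $I$ is either disjoint from $\supp g$ or contained in it. It therefore suffices to show that the set
\[
X=\{g\in\HH:I\subseteq\supp g\}
\]
has mass zero. Suppose not. Since $X$ is invariant under conjugation by $F_I\leq F_J$, the normalized restriction $m'$ of $m$ to $X$ is an $F_I$-invariant mean.

Write $I=[a,b]$. For $g\in X$, put
\[
S(g)=\{g^n(a):n\in\mathbb Z\}\cap I .
\]
One of $g$ and $g^{-1}$, call it $f$, satisfies $f(x)>x$ for all $x\in I$. By compactness, $f(x)-x$ is bounded below on $I$ by a positive constant. The sequence $(f^n(a))_{n\in\mathbb Z}$ is strictly increasing, and its steps starting in $I$ are at least that constant. So $S(g)$ is finite, and $f^n(a)>b$ for large $n$. Every $h\in F_I$ fixes $a$ and preserves $I$, and hence $S(hgh^{-1})=hS(g)$.

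Fix $K\Subset I$. Proposition \ref{finitesets}, applied to the action of $F_I$ on $X$, gives
\[
m'(\{g:S(g)\cap K=\emptyset\})=1 .
\]
If $S(g)\cap K=\emptyset$, then $K\subseteq(f^n(a),f^{n+1}(a))$ for some $n$. This open interval is disjoint from its images under $f$ and $f^{-1}$, so $gK\cap K=\emptyset$.

Thus $m'$ gives mass one to $X\cap Z_K$. By Lemma \ref{free}, $F_K$ acts freely on this set. Since $m'$ is $F_K$-invariant, the group $F_K\cong F$ is amenable, a contradiction.
\end{proof}

\begin{cor}\label{criterion}
The group $F$ is non-amenable if and only if every conjugation invariant mean on $F$ gives mass one to $F^I$ for every $I\Subset[0,1]$.
\end{cor}

\begin{proof}
If $F$ is non-amenable, apply Theorem \ref{localization} with $J=[0,1]$. If $F$ is amenable, it has a mean that is invariant under both left and right translations. This mean is conjugation invariant, and it gives mass zero to $F^I$ because that subgroup has infinite index.
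\end{proof}

\section{Central sequences}\label{central}

\begin{conv*}
In this section, $\Gamma$ is a countable group of homeomorphisms with $F'\leq\Gamma$ and $\Gamma\subseteq\HH$. We call $\Gamma$ \textbf{compactly supported} if $\Gamma=\bigcup_{I\Subset[0,1]}\Gamma_I$. The examples to keep in mind are $F'$, which is compactly supported, and $F$, which is not.
\end{conv*}

\subsection{Commutants of interval subgroups}

\begin{lem}\label{icc}
The algebras $L(\Gamma)$ and $L(\Gamma^I)$, for $I\Subset[0,1]$, are II$_1$ factors. If $\Gamma$ is compactly supported, then $L(\Gamma)$ is McDuff.
\end{lem}

\begin{proof}
Let $g\in\Gamma\setminus\{1\}$, and choose $K\Subset[0,1]$ with $gK\cap K=\emptyset$. By Lemma \ref{free}, $g$ has infinitely many conjugates under $F_K\leq\Gamma$. If $g\in\Gamma^I$, then $K\subseteq\supp g$ is disjoint from $I$, so $F_K\leq\Gamma^I$. Thus $\Gamma$ and $\Gamma^I$ are icc, and both are nontrivial.

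For $n\geq1$, choose non-commuting elements $g_n,h_n\in F_{[2^{-n-1},2^{-n}]}$. If $\Gamma$ is compactly supported, then each element of $\Gamma$ commutes with $g_n$ and $h_n$ for all large $n$. So $(u_{g_n})_\U$ and $(u_{h_n})_\U$ are central sequences, and their commutator has $2$-norm $\sqrt2$.
\end{proof}

The next proposition is the operator algebraic form of Theorem \ref{localization}. It is a spectral gap property, at the cost of shrinking the interval.

\begin{prop}\label{gap}
Suppose that $F$ is not amenable, and let $I\Subset J\Subset[0,1]$. Then
\[
L(F_J)'\cap L(\Gamma)^\U\subseteq L(\Gamma^I)^\U .
\]
\end{prop}

\begin{proof}
Let $x=(x_n)_\U$ commute with $L(F_J)$. We may assume that $\|x\|_2=1$. Define a mean on $\HH$ by
\[
m(A)=\lim_{n\to\U}\sum_{g\in A\cap\Gamma}|\widehat{x_n}(g)|^2 .
\]
For $h\in F_J\leq\Gamma$, the Fourier coefficient of $u_h^*x_nu_h$ at $g$ is $\widehat{x_n}(hgh^{-1})$. The triangle inequality in $\ell^2(A\cap\Gamma)$ gives
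\[
\bigl|m(hAh^{-1})^{1/2}-m(A)^{1/2}\bigr|\leq\lim_{n\to\U}\|u_h^*x_nu_h-x_n\|_2=0 .
\]
So $m$ is invariant under conjugation by $F_J$. By Theorem \ref{localization},
\[
\lim_{n\to\U}\|x_n-E_{L(\Gamma^I)}(x_n)\|_2^2=m(\Gamma\setminus\Gamma^I)=0 .\qedhere
\]
\end{proof}

\begin{cor}\label{description}
If $F$ is not amenable, then
\[
L(F')'\cap L(\Gamma)^\U=\bigcap_{I\Subset[0,1]}L(\Gamma^I)^\U .
\]
\end{cor}

\begin{proof}
Proposition \ref{gap} shows that the left side is contained in the right side. For the reverse inclusion, note that $L(\Gamma^I)^\U$ commutes with $F_I$, and that $F'$ is the union of the groups $F_I$.
\end{proof}

\subsection{The Brown property in the compactly supported case}

Each group $F_J$ has two generators, and all pairs $I\Subset J\Subset[0,1]$ are conjugate under $F'$. This allows us to apply Proposition \ref{gap} to intervals that vary along the ultrafilter.

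\begin{thm}\label{compact}
Suppose that $F$ is not amenable and that $\Gamma$ is compactly supported. Then $L(\Gamma)$ has the Brown property.
\end{thm}

\begin{proof}
Put $M=L(\Gamma)$. Let $N\subseteq M^\U$ be a separable subalgebra, generated by elements $y_j=(y_{j,n})_\U$ for $j\geq1$. The algebras $L(\Gamma_I)$ form a directed family with dense union in $M$. So for each $n$ there is $I_{1,n}\Subset[0,1]$ with
\[
\|y_{j,n}-E_{L(\Gamma_{I_{1,n}})}(y_{j,n})\|_2<1/n\qquad\text{for all }j\leq n .
\]
Extend this interval to a chain $I_{1,n}\Subset I_{2,n}\Subset\cdots$ with $I_{k,n}\Subset[0,1]$ for all $k$. Put
\[
\mathcal A_k=\prod_{n\to\U}L(\Gamma_{I_{k,n}}),\qquad
\mathcal B_k=\prod_{n\to\U}L(\Gamma^{I_{k,n}}).
\]
Then $N\subseteq\mathcal A_1\subseteq\mathcal A_2\subseteq\cdots$, and $\mathcal B_k$ commutes with $\mathcal A_k$. By Lemma \ref{icc}, each $\mathcal B_k$ is a II$_1$ factor.

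Fix $I\Subset J\Subset[0,1]$, and let $s_1,s_2$ generate $F_J$. For each $k$ and $n$ there is $f_{k,n}\in F'$ with
\[
f_{k,n}I=I_{k,n}\quad\text{and}\quad f_{k,n}J=I_{k+1,n}.
\]
Indeed, apply Fact \ref{F}(4) in an interval $L\Subset[0,1]$ with $J\Subset L$ and $I_{k+1,n}\Subset L$. Define unitaries in $M^\U$ by
\[
w_k=(u_{f_{k,n}})_\U,\qquad v_{k,i}=w_ku_{s_i}w_k^*\quad(i=1,2).
\]
Since $f_{k,n}s_if_{k,n}^{-1}$ is supported in $I_{k+1,n}$, we have $v_{k,i}\in\mathcal A_{k+1}$. By Proposition \ref{gap},
\begin{equation}\label{moving}
\{v_{k,1},v_{k,2}\}'\cap M^\U
=w_k\bigl(L(F_J)'\cap M^\U\bigr)w_k^*
\subseteq w_kL(\Gamma^I)^\U w_k^*=\mathcal B_k .
\end{equation}

Let $P$ be the separable von Neumann algebra generated by $N$ and all the $v_{k,i}$. We show that $P'\cap M^\U$ is a factor. Let $z$ lie in its center. By \eqref{moving}, $z\in\mathcal B_k$ for every $k$. Fact \ref{dixmier} gives a unitary $b_k\in\mathcal B_k$ with
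\[
\|[z,b_k]\|_2\geq\|z-\tau(z)\|_2-1/k .
\]
This unitary commutes with $\mathcal A_k$, which contains all the $y_j$ and all the $v_{l,i}$ with $l<k$. By countable saturation, there is a contraction $b\in M^\U$ that commutes with all the $y_j$, their adjoints and all the $v_{l,i}$, and that satisfies
\[
\|[z,b]\|_2\geq\|z-\tau(z)\|_2 .
\]
Then $b\in P'\cap M^\U$, so $[z,b]=0$ and $z$ is a scalar.

Finally, the center of $P$ is contained in the center of $P'\cap M^\U$. Hence $P$ is a factor as well.
\end{proof}

\subsection{From $F'$ to $F$}

The proof of Theorem \ref{compact} does not apply to $F$ itself, because $F$ is not compactly supported. We remove this obstacle by showing that the germs at the endpoints do not affect the isomorphism class of the factor. This is a direct application of Ocneanu's theorem, and it may be known to experts.

\begin{prop}\label{iso}
If $F'\leq G\leq F$, then $L(G)\cong L(F')$.
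\end{prop}

\begin{proof}
Choose $a\in F_{[0,1/2]}$ with $a'(0)=2$ and $b\in F_{[1/2,1]}$ with $b'(1)=2$. These elements commute. By Fact \ref{F}(1), $F=F'\rtimes\langle a,b\rangle$, with $\langle a,b\rangle\cong\mathbb Z^2$. Put $A=G\cap\langle a,b\rangle$. Then $G=F'\rtimes A$ and $L(G)=L(F')\rtimes_\alpha A$, where $\alpha_g(u_h)=u_{ghg^{-1}}$. We check the hypotheses of Fact \ref{ocneanu}. By Lemma \ref{icc}, $L(F')$ is a McDuff factor.

To see that $\alpha_g$ is approximately inner, let $I\Subset[0,1]$. By Fact \ref{F}(4), there is $f\in F'$ with $fI=gI$. Let $g_I$ be the map that agrees with $g$ on $I$ and with $f$ outside $I$. Then $g_I\in F'$, and $g_Ihg_I^{-1}=ghg^{-1}$ for all $h\in F_I$. As $I$ increases to $(0,1)$, the automorphisms $\Ad u_{g_I}$ converge pointwise to $\alpha_g$.

To see that $\alpha$ is centrally free, let $g\in A\setminus\{1\}$. The slope of $g$ at one of the endpoints is not $1$. The two cases are symmetric, so suppose that $g(x)=2^kx$ near $0$, with $k\neq0$. Choose a nontrivial $h_n\in F_{[2^{-n-1},2^{-n}]}$ for each $n\geq1$. Then $(u_{h_n})_\U$ is a central sequence in $L(F')$. For large $n$, the supports of $h_n$ and $gh_ng^{-1}$ are disjoint, so
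\[
\|\alpha_g(u_{h_n})-u_{h_n}\|_2=\sqrt2 .
\]

Cocycle conjugate actions have isomorphic crossed products. Thus Fact \ref{ocneanu} gives
\[
L(G)\cong L(F')\ot(\R\rtimes_\sigma A)
\]
for an outer action $\sigma$ of $A$ on $\R$. The algebra $\R\rtimes_\sigma A$ is a separable injective II$_1$ factor, so it is isomorphic to $\R$ by Connes' theorem \cite{Co}. Since $L(F')$ is McDuff, we conclude that $L(G)\cong L(F')$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $F'\leq G\leq F$. Then $L(G)$ has the Brown property, and every separable II$_1$ factor elementarily equivalent to $L(G)$ is super McDuff. In particular, $L(F)$ is super McDuff.
\end{thm}

\begin{proof}
By Proposition \ref{iso}, we may assume that $G=F'$. The factor $L(F')$ is McDuff by Lemma \ref{icc}.

If $F$ is amenable, then $L(F')\cong\R$ by \cite{Co}, and $L(F')$ has the Brown property by Fact \ref{brown}. If $F$ is not amenable, then $L(F')$ has the Brown property by Theorem \ref{compact}. In both cases, Proposition \ref{heir} gives the remaining assertions.
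\end{proof}

\subsection{Concluding remarks}

\begin{remark}
Theorem \ref{main} is not an instance of the known fact that $Q\ot\R$ is super McDuff for every full factor $Q$. Given $I\Subset[0,1]$, there is $f\in F'$ with $fI\cap I=\emptyset$, and then $u_fL(F_I)u_f^*$ commutes with $L(F_I)$. Hence $L(F)\cong L(F')$ is inner asymptotically central: any two finite subsets can be made to almost commute by conjugating one of them by a unitary. By a result of Ioana recorded in \cite[\S 6.2]{AGKE}, no factor $Q\ot\R$ with $Q$ full has this property.

The property does not by itself imply the theorem either, since Zeller-Meier \cite{ZM} constructed an inner asymptotically central factor that is not super McDuff.
\end{remark}

\begin{remark}
Theorem \ref{compact} applies to groups much larger than $F'$, for instance to every countable group of compactly supported piecewise linear homeomorphisms that contains $F'$. For such groups our conclusion is conditional on the non-amenability of $F$. The dichotomy in the proof of Theorem \ref{main} is not available for them, because their amenability need not follow from that of $F$.
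\end{remark}

When $F$ is not amenable, Corollary \ref{description} places the central sequences of $L(F')$ at the two ends of the interval. We do not know whether the number of ends is remembered by the factor.

\begin{question}
Does $L(F)\cong L(F\times F)$ imply that $F$ is amenable?
\end{question}

\end{document}
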